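\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ipc}{\textbf{IPC}}
\newcommand{\muIpc}{\textbf{IPC}$_{\mu}$}
\DeclareMathOperator{\Head}{Head}
\DeclareMathOperator{\cl}{cl}

\title[Fixed-point elimination by counting heads]{Fixed-point elimination in
intuitionistic logic\\ by counting head subformulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\mu$-calculus over the Intuitionistic Propositional Calculus is known to
be trivial, and Ghilardi, Gouveia and Santocanale gave a procedure that removes
the fixed-points from its formulas. We give a short proof of this elimination
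theorem. If $x$ is positive in $\phi$, then $\mu_x.\phi=\phi^{n+1}(\bot)$ in
every Heyting algebra, where $n$ counts the outermost antecedents of
implications in $\phi$. The proof rests on one inequality and uses only
quotients by principal filters. The bound $n+1$ is optimal and also holds for
Ruitenburg's number of $\phi$. In particular, the bound $(N+1)(M+1)$ of those
authors for conjunctions of disjunctive formulas drops to $N+1$.
\end{abstract}

\maketitle

\section*{Introduction}

A monotone function on a Heyting algebra need not have a least or a greatest
fixed-point, since the algebra may be incomplete. Both exist, however, when the
function is given by a formula $\phi(x)$ in which $x$ is positive, and both are
then definable in the Intuitionistic Propositional Calculus (\Ipc). The main
result of Ghilardi, Gouveia and Santocanale \cite{GGS16,GGS} is a procedure
that computes the defining formulas, and thereby turns any formula of the
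intuitionistic $\mu$-calculus into an equivalent formula of the \Ipc. They also
bound the number of iterations needed to reach the least fixed-point.

Several routes to definability are known. Ruitenburg \cite{Ruitenburg} proved
syntactically that every formula, positive or not, satisfies
$\phi^{m+2}(x)=\phi^{m}(x)$ for some $m$. The least such $m$ is called
\emph{Ruitenburg's number} $\rho(\phi)$. His argument gives
$\rho(\phi)\leq 2s+2$, where $s$ counts the variables and the implication
subformulas of $\phi$; see \cite[\S 7]{GGS}. It was mechanized by Litak
\cite{Litak}, and Ghilardi and Santocanale \cite{GS} found another proof, by
duality and bounded bisimulations. Mardaev \cite{Mardaev93,Mardaev94} treated
positive formulas semantically, through Grzegorczyk's logic and \textbf{S4}.
Definability also follows from Pitts' uniform interpolation theorem
\cite{Pitts}, as explained in \cite[\S 4]{GGS}. The procedure of \cite{GGS}
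separates two kinds of occurrences of $x$. It handles one kind through a
conjunctive normal form, and the other through a system of greatest fixed-point
equations. The general bound it gives on the number of iterations is
exponential. For conjunctions of disjunctive formulas, a quadratic bound is
obtained in \cite[\S 7]{GGS} from a calculus of words and a two-player game.

\medskip

In this paper the elimination and the bound both come from
Lemma~\ref{lemma:key}, which applies to a positive formula as it stands. Call
\emph{heads} the outermost antecedents of implications in $\phi$, and let
$u\leq v$ be consecutive approximants of the least fixed-point. A head $\alpha$
that is true at $v$ can be ignored. If $\alpha$ is not true at $v$, then
assuming $\alpha(u)$ leaves fewer untrue heads, so by induction it forces
$u=v$. In both cases the implication with antecedent $\alpha$ satisfies
\[
  \psi(v)\leq\psi(u)\vee v\,.
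\]
This inequality is preserved by meets and joins, and for $\psi=\phi$ it says
that $v$ is a fixed-point.

The closest earlier argument is Ruitenburg's. The idea of inducting on the
number of formulas that are not yet true, by assuming one of them, is his. So
is the use of $\phi(\top)$ to make the iterates increase. (His proof also
incorporates insights of Visser; see \cite{Litak}.) He has to classify all the
subformulas, inside antecedents as well, and he spends two iterations on each
formula counted. We evaluate the heads at the current approximant and use the
inequality above in place of that classification. As a result we never look
inside an antecedent, and each head costs one iteration, which is optimal. We
know Mardaev's proofs only through the account in \cite{GGS}, so we do not
compare our bound with his. Like the procedure of \cite{GGS}, our results
concern positive formulas; we neither use nor reprove Ruitenburg's theorem for
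arbitrary ones.

\medskip

Section~\ref{sec:calculus} fixes the notation, and Section~\ref{sec:strong}
recalls quotients and deals with greatest fixed-points.
Section~\ref{sec:procedure} proves the elimination theorem. The last two
sections are applications. Section~\ref{sec:bounds} shows that the bound is
tight and recovers or improves the bounds of \cite{GGS} for strongly positive
and weakly negative formulas. Section~\ref{sec:constant} gives a short proof of
their three-step convergence theorem and extends it to Ruitenburg's numbers.

\section{The intuitionistic $\mu$-calculus}
\label{sec:calculus}

Formulas of the \Ipc{} are built from variables by means of
$\top,\bot,\wedge,\vee,\to$. An occurrence of a variable is \emph{positive} if
it lies in the antecedent of an even number of implications, and
\emph{negative} otherwise. A variable is positive (negative) in a formula if
all its free occurrences are. The calculus \muIpc{} allows in addition the
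binders $\mu_x.\phi$ and $\nu_x.\phi$, whenever $x$ is positive in $\phi$.

Given a Heyting algebra $H$ and a valuation in $H$ of the variables other than
$x$, a formula $\phi$ of the \Ipc{} defines a function $H\to H$, which we also
denote by $\phi$. This function is monotone if $x$ is positive in $\phi$, and
antitone if $x$ is negative in $\phi$. Its iterates are given by the formulas
$\phi^0=x$ and $\phi^{m+1}=\phi[\phi^m/x]$.

The value of $\mu_x.\phi$ is the least $p$ with $\phi(p)\leq p$, and that of
$\nu_x.\phi$ is the greatest $p$ with $p\leq\phi(p)$. We do not assume that $H$
is complete, so the existence of these elements has to be proved. An equality
between formulas will mean that, in every Heyting algebra and under every
valuation, both values exist and agree. For formulas of the \Ipc{} this is
provable equivalence.

The \emph{closure ordinal} $\cl(\phi)$ of a formula positive in $x$ is the
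least $m$ with $\phi^{m+1}(\bot)=\phi^m(\bot)$. Since the sequence
$\phi^m(\bot)$ increases, $\cl(\phi)\leq\rho(\phi)$.

\section{Quotients, strongness and greatest fixed-points}
\label{sec:strong}

For $c\in H$, the relation $c\wedge a=c\wedge b$ is a congruence of Heyting
algebras, namely the one associated with the principal filter of $c$. We write
$H/c$ for the quotient and keep the same names for elements and their images.
Thus $c=\top$ in $H/c$, and
\begin{equation}
  \label{eq:quotient}
  a\leq b \text{ in } H/c \quad\text{iff}\quad c\wedge a\leq b \text{ in } H\,.
\end{equation}
Formulas are evaluated in $H/c$ under the image of the given valuation, so
evaluation commutes with the projection. Since $a=c\wedge a$ in $H/c$, every
formula $\phi$ of the \Ipc{} is \emph{strong}:
\begin{equation}
  \label{eq:strong}
  c\wedge\phi(a)\leq\phi(c\wedge a)\,.
\end{equation}

From now on, $\phi$ is a formula of the \Ipc{} in which $x$ is positive.

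\begin{definition}
  An \emph{ascending orbit} of $\phi$ in $H$ is a sequence
  $a_0\leq a_1\leq\cdots$ such that $a_{i+1}=\phi(a_i)$ for all $i\geq0$.
\end{definition}

The image of an ascending orbit in $H/c$ is again an ascending orbit.

\begin{lemma}
  \label{lemma:orbit}
  For each $h\in H$ there is an ascending orbit with $a_i=\phi^i(h)$ for all
  $i\geq1$. Moreover, $\nu_x.\phi=\phi(\top)$.
\end{lemma}
\begin{proof}
  Let $a_0=h\wedge\phi(\top)$. By \eqref{eq:strong} and monotonicity,
  \[
    a_0\leq\phi(h)=\phi(\top)\wedge\phi(h)\leq\phi(a_0)\leq\phi(h)\,.
  \]
  So $a_0\leq\phi(a_0)=\phi(h)$, and the orbit of $a_0$ is as required. For
  $h=\top$ we get $\phi(\top)\leq\phi(\phi(\top))$. Finally, $p\leq\phi(p)$
  implies $p\leq\phi(\top)$.
\end{proof}

The derivation of $\nu_x.\phi=\phi(\top)$ from strongness appears in
\cite[\S 3]{GGS}, where it is credited to a referee.

\section{The elimination procedure}
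\label{sec:procedure}

\subsection{Statement of the procedure}

Head subformulas are defined in \cite{GGS} for disjunctive formulas, where they
do not contain $x$. We extend the notion to all formulas and drop that
restriction.

\begin{definition}
  The set $\Head(\psi)$ of \emph{heads} of a formula $\psi$ of the \Ipc{} is
  empty if $\psi$ is $x$ or does not contain $x$. Otherwise,
  \begin{align*}
    \Head(\psi_1\wedge\psi_2)=\Head(\psi_1\vee\psi_2)
      &=\Head(\psi_1)\cup\Head(\psi_2)\,,\\
    \Head(\alpha\to\theta)&=\{\alpha\}\cup\Head(\theta)\,.
  \end{align*}
\end{definition}

As $x$ is positive in $\phi$, it is negative in each head of $\phi$. Hence
\emph{the heads of $\phi$ are antitone}.

\begin{theorem}
  \label{thm:main}
  Let $\phi$ be a formula of the \Ipc{} that is positive in $x$ and has $n$
  heads. Then $\phi^{n+2}(x)=\phi^{n+1}(x)$, and
  \begin{equation}
    \label{eq:rules}
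    \mu_x.\phi=\phi^{n+1}(\bot)\,,\qquad \nu_x.\phi=\phi(\top)\,.
  \end{equation}
  Applying \eqref{eq:rules} from left to right, innermost binders first, turns
  every formula of \muIpc{} into an equivalent formula of the \Ipc. In
  particular, every formula of \muIpc{} has a value in every Heyting algebra,
  under every valuation.
\end{theorem}

\subsection{Convergence of ascending orbits}

\begin{lemma}
  \label{lemma:key}
  Let $(a_i)$ be an ascending orbit of $\phi$ in $H$ and let $k\geq0$. If at
  most $k$ heads $\alpha$ of $\phi$ satisfy $\alpha(a_{k+1})\neq\top$, then
  $a_{k+2}=a_{k+1}$.
\end{lemma}
\begin{proof}
  We use induction on $k$, for all algebras, valuations and orbits at once. Put
  $u=a_k$ and $v=a_{k+1}$. We first show that, for each head $\alpha$ of
  $\phi$,
  \begin{equation}
    \label{eq:alternative}
    \alpha(v)=\top \text{ in } H \qquad\text{or}\qquad
    u=v \text{ in } H/\alpha(u)\,.
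  \end{equation}
  Suppose $\alpha(v)\neq\top$, so that $k\geq1$. Each head $\beta$ with
  $\beta(v)=\top$ has $\beta(u)=\top$, because $\beta$ is antitone. In
  $H/\alpha(u)$ we have $\alpha(u)=\top$ as well. So in this quotient at most
  $k-1$ heads differ from $\top$ at $a_k$, and the induction hypothesis gives
  $a_{k+1}=a_k$ there. This proves \eqref{eq:alternative}.

  Next we show, by induction on $\psi$, that
  \begin{equation}
    \label{eq:key}
    \psi(v)\leq\psi(u)\vee v
    \qquad\text{whenever } \Head(\psi)\subseteq\Head(\phi)\,.
  \end{equation}
  This is clear if $\psi$ is $x$ or does not contain $x$. It passes to joins
  and, by distributivity, to meets. In the remaining case $\psi$ is
  $\alpha\to\theta$, with $\alpha$ a head of $\phi$. If $\alpha(v)=\top$, then
  \[
    \psi(v)=\theta(v)\leq\theta(u)\vee v\leq\psi(u)\vee v\,.
  \]
  Otherwise \eqref{eq:alternative} gives $\psi(v)=\psi(u)=\theta(u)$ in
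  $H/\alpha(u)$. By \eqref{eq:quotient} we have
  $\alpha(u)\wedge\psi(v)\leq\theta(u)$ in $H$, that is, $\psi(v)\leq\psi(u)$.

  Taking $\psi=\phi$ in \eqref{eq:key}, we obtain
  $a_{k+2}=\phi(v)\leq\phi(u)\vee v=a_{k+1}$.
\end{proof}

\subsection{Correctness of the procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $k=n$ the hypothesis of Lemma~\ref{lemma:key} always holds. With
  Lemma~\ref{lemma:orbit}, this gives $\phi^{n+2}(h)=\phi^{n+1}(h)$ for all
  $h\in H$. In particular $\phi^{n+1}(\bot)$ is a fixed-point. If
  $\phi(p)\leq p$, then $\phi^{n+1}(\bot)\leq\phi^{n+1}(p)\leq p$. This proves
  the first equality in \eqref{eq:rules}; the second is in
  Lemma~\ref{lemma:orbit}.

  Rewriting an innermost binder removes it and creates no other. The step only
  substitutes for positive occurrences of $x$, so a variable that is positive
  (negative) in $\phi$ remains so in $\phi^{n+1}(\bot)$ and in $\phi(\top)$.
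  The enclosing binders therefore stay well formed, and by \eqref{eq:rules}
  their bodies keep the same interpretation. The last two assertions follow by
  induction on the number of binders.
\end{proof}

\begin{example}
  The heads of
  $\phi=\bigl((x\to p)\to(q\vee x)\bigr)\vee\bigl(r\to(s\wedge x)\bigr)$
  are $x\to p$ and $r$. Hence $\mu_x.\phi=\phi^3(\bot)$.
\end{example}

\begin{remark}
  If subterms are shared, $\phi^{n+1}(\bot)$ consists of $n+1$ copies of
  $\phi$. The result of eliminating one fixed-point thus has a representation
  of at most quadratic size.
\end{remark}

\section{Closure ordinals and Ruitenburg's numbers}
\label{sec:bounds}

\subsection{Arbitrary positive formulas}

\begin{proposition}
  \label{prop:tight}
  If $\phi$ is positive in $x$ and has $n$ heads, then
  $\cl(\phi)\leq\rho(\phi)\leq n+1$. For each $n$, some such formula has
  $\cl(\phi)=n+1$.
\end{proposition}
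\begin{proof}
  The upper bound is in Theorem~\ref{thm:main}. For tightness we use an example
  from \cite[\S 6]{GGS}, the formula $\phi=q\vee\bigvee_{i=1}^n(p_i\to x)$. Let
  $H$ consist of the downward closed families of subsets of $\{1,\ldots,n\}$,
  and put $q=\{\emptyset\}$ and $p_i=\{s\mid i\notin s\}$. Then
  $p_i\to X=\{s\mid s\setminus\{i\}\in X\}$. By induction, $\phi^k(\bot)$ is
  the family of sets with fewer than $k$ elements, so
  $\phi^n(\bot)\neq\phi^{n+1}(\bot)$.
\end{proof}

\subsection{Conjunctions of disjunctive formulas}

The \emph{disjunctive} formulas of \cite{GGS} are given by the grammar
\[
  \delta\;::=\;x\;\mid\;\alpha\to\delta\;\mid\;\beta\vee\delta\;\mid\;
  \delta\vee\delta\,,
\]
where $x$ occurs neither in $\alpha$ nor in $\beta$. The $\alpha$'s are the
heads, and the $\beta$'s are called \emph{side subformulas}. The main theorem
of \cite[\S 7]{GGS} states that $\rho(\phi)\leq(N+1)(M+1)$ when $\phi$ is a
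conjunction of disjunctive formulas with $N$ distinct heads and $M$ distinct
side subformulas in all. As a special case of Theorem~\ref{thm:main}, the
second factor can be removed.

\begin{corollary}
  \label{cor:disjunctive}
  If $\phi=\bigwedge_{i\in I}\phi_i$ is a conjunction of disjunctive formulas
  with $N$ distinct heads in all, then $\rho(\phi)\leq N+1$.
\end{corollary}

The closed expressions of \cite[\S\S 5, 7]{GGS} are no longer needed for the
elimination, but they are quickly recovered. Let $A_i$ be the conjunction of
the heads of $\phi_i$, let $B_i$ be the disjunction of its side subformulas,
and put $g_i(x)=A_i\to(B_i\vee x)$.

\begin{proposition}
  For $\phi$ as in Corollary~\ref{cor:disjunctive},
  $\phi^{N+1}(x)=\bigwedge_{i}g_i(x)$. In particular,
  $\mu_x.\phi=\bigwedge_i(A_i\to B_i)$.
\end{proposition}
\begin{proof}
  A disjunctive formula lies above those from which it is built, and hence
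  above $x$. By induction on the grammar, $\phi_i(p)\leq p$ therefore holds iff
  $\alpha\to p=p$ and $\beta\leq p$ for all heads $\alpha$ and side subformulas
  $\beta$ of $\phi_i$, that is, iff $g_i(p)=p$.

  Let $h\in H$ and $p=\phi^{N+1}(h)$, a fixed-point of $\phi$ above $h$. As
  $g_i$ is idempotent and $h\leq g_i(h)$, we have
  $p\leq\phi_i^{N+1}(g_i(h))\leq g_i(h)$ for each $i$. Conversely, suppose
  $c\wedge\phi_i(p)\leq p$. By \eqref{eq:strong} and monotonicity,
  $c\wedge\phi_i(c\to p)\leq c\wedge\phi_i(p)\leq p$, so
  $\phi_i(c\to p)\leq c\to p$. Hence $g_i(h)\leq g_i(c\to p)=c\to p$, that is,
  $c\wedge g_i(h)\leq p$. In the inequality $\bigwedge_i\phi_i(p)\leq p$ we may
  thus replace each $\phi_i(p)$ in turn by $g_i(h)$, which gives
  $\bigwedge_i g_i(h)\leq p$.
\end{proof}

\subsection{Weakly negative formulas}

For formulas of the shape below, \cite[\S 6]{GGS} proves $\cl(\phi)\leq m+1$.
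Here $m$ may be smaller than the number of heads, but the first half of the
proof of Lemma~\ref{lemma:key} gives this bound too.

\begin{proposition}
  Let $\phi(x)=\psi(\alpha_1(x),\ldots,\alpha_m(x))$, where
  $\psi(y_1,\ldots,y_m)$ does not contain $x$ and is negative in each $y_j$,
  and each $\alpha_j$ is negative in $x$. Then $\rho(\phi)\leq m+1$.
\end{proposition}
\begin{proof}
  It suffices to prove Lemma~\ref{lemma:key} with the $\alpha_j$ in place of
  the heads. They are antitone, so \eqref{eq:alternative} follows from the
  induction hypothesis as before. Either alternative gives
  $\alpha_j(u)\leq\alpha_j(v)$, and hence $\alpha_j(u)=\alpha_j(v)$. Therefore
  $\phi(v)=\phi(u)=v$.
\end{proof}

\section{A constant bound for disjunctions of almost-topologies}
\label{sec:constant}

It is shown in \cite[\S 8]{GGS} that every finite disjunction
\[
  \phi(x)=\bigvee_{i\in I}\bigl((x\to p_i)\to q_i\bigr)\,,
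\]
where $x$ does not occur in the $p_i$ and $q_i$, has closure ordinal at most
$3$. The last remark of that section asks whether the result extends to
Ruitenburg's numbers. One quotient suffices to show that it does.

\begin{theorem}
  For $\phi$ as above, $\phi^4(x)=\phi^3(x)$.
\end{theorem}
\begin{proof}
  Let $h\in H$, $t=\phi(h)$, $u=\phi(t)$ and $v=\phi(u)$. We have
  $t\leq u\leq v\leq\phi(v)$ by Lemma~\ref{lemma:orbit}, and $q_i\leq t$ for
  each $i$. Fix $i$ and put $c=((v\to p_i)\to q_i)\wedge(u\to p_i)$. In $H/c$,
  \[
    u\;\leq\;p_i\;\leq\;v\to p_i\;\leq\;q_i\;\leq\;t\;\leq\;u\,.
  \]
  So in $H/c$ we have $v=\phi(u)=\phi(t)=u=p_i$, and then
  $q_i=v\to p_i=\top$. This means that $c\leq q_i$ in $H$, that is,
  $(v\to p_i)\to q_i\leq(u\to p_i)\to q_i$. Taking the join over $i$ gives
  $\phi(v)\leq\phi(u)=v$.
\end{proof}

\end{document}
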